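# Two samples instead of a mean: a short proof of the Kaplan–Tenenbaum theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan and Tenenbaum proved a tight bound on the loss incurred by aligning two functions in $L_1$ by their means, and gave sublinear-time retrieval of similar polygons. We prove their bound by comparing two independent samples and applying Cauchy–Schwarz once. We then give a short, self-contained proof of their polygon retrieval bounds, using one hash formula for all three structures.

## 1. Results and previous work

For functions on $[0,1]$, put
$$\hat f=f-\int_0^1 f,\qquad \delta_p(f,g)=\min_{\alpha\in\mathbb R}\|f-g-\alpha\|_p .$$
Kaplan and Tenenbaum [KT] write $D_p^{\updownarrow}$ for $\delta_p$. Their paper has two main results, an inequality and a retrieval theorem. We prove both.

### The inequality

**Theorem 1** ([KT, §3.2], for step functions). *Let $a<b$, let $f,g:[0,1]\to[a,b]$ be measurable, and let $r=\delta_1(f,g)$. Then*
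$$r\le\|\hat f-\hat g\|_1\le\Big(2-\frac r{b-a}\Big)r .$$
*For every $r\in(0,b-a]$, the upper bound is attained by a pair of step functions.*

### The retrieval theorem

An *$m$-gon* is a simple polygon with at most $m$ vertices. We scale it to perimeter 1 and traverse it counterclockwise. Its *turning function* $t_P:\mathbb R\to\mathbb R$ gives the cumulative tangent angle as a function of arc length. This is a right-continuous step function with $t_P(x+1)=t_P(x)+2\pi$. It has between 1 and $m$ jumps per period, each of absolute size at most $\pi$. The distance of Arkin et al. [A+] is
$$D_p(P,Q)=\min_{u,\alpha\in\mathbb R}\Big(\int_0^1|t_P(x+u)-t_Q(x)-\alpha|^p\,dx\Big)^{1/p}.$$

Let $r>0$ and $c>1$. An *$(r,cr)$-structure* stores $n$ polygons. If one of them is within distance $r$ of a query, the structure returns one within distance $cr$ with probability at least $2/3$.

**Theorem 2.** *Fix any $S\ge(\lfloor m/2\rfloor+1)\pi$ and put $\tau=r/(2S)$. If $cr\ge S$, every stored polygon is a valid answer. Otherwise there are $(r,cr)$-structures for $m$-gons with the following parameters.*

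| | distance | condition | $k$ | $\rho$ |
|---|---|---|---|---|
| (a) | $D_1$ | $c>2-2\tau$ | $m$ | $\log(1-2\tau(1-\tau))/\log(1-c\tau)$ |
| (b) | $D_1$ | $c>1$ | $m^2$ | $\log(1-\tau)/\log(1-c\tau)$ |
| (c) | $D_2$ | $c>1$ | $m$ | any fixed $\rho\in(1/c,1)$ |

*With $N=nk$, space and preprocessing are $O(N^{1+\rho})$, and a query costs $O(kN^\rho\log N)$. In (c), space and preprocessing have an additional term $O(dN)$, where $d=O(mS^2/r^2)$, and the constants depend on $c$ and $\rho$.*

We count costs as [KT] do. Creating or storing a hash table entry costs one unit. A query is charged for its elementary hash evaluations and distance computations. A bucket label consists of $O(\log N)$ elementary hashes, with an implied constant of order $S/(cr)$ in (a) and (b). Charging for these hashes during preprocessing would multiply its cost by the label length, in both papers.

Taking $S=(\lfloor m/2\rfloor+3)\pi$ in (a) and (b) gives exactly the two $D_1$ theorems of [KT, Appendix C.1]. Their $D_2$ theorem [KT, Appendix C.2] has exponent $1/(2\sqrt c-1)$, the same $O(dN)$ space term, and an extra factor $d$ in its time bounds. It follows from (c), because $1/c<1/(2\sqrt c-1)$.

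### Previous proofs

The only earlier proofs I know are those in [KT]. Later work on shape retrieval, such as [SPP, SP], uses other distances.

The original proof of Theorem 1 divides the domain into three regions using the mean and median of $f-g$. It introduces six parameters, derives five relations, and ends with an algebraic rearrangement and a case distinction. The short argument also given in [KT] yields only the factor 2.

Their retrieval bounds come from a chain of reductions between data structures. That chain uses alignment results from [A+], a case analysis of turning functions and, for $D_2$, the data-dependent hashing theorem of Andoni and Razenshteyn [AR].

### What is new

1. Theorem 1 follows from a short computation with no decomposition and no cases (Lemma 3). The computation bounds a larger quantity, the mean distance between two independent samples.
2. This stronger inequality lets us hash the difference $f(x)-f(x')$ directly. Part (a) needs no mean reduction.
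3. The span bound for turning functions follows by comparing the two boundary arcs between two points (Lemma 4). Applying it after the change of starting point also saves $2\pi$ in $S$.
4. Part (c) does not use [AR], and its exponent is smaller than the one stated in [KT].

Several ingredients are known. The quantity $\mathbb E|X-X'|$ is Gini's mean difference, and writing it as an integral over thresholds is classical [Y]. Subtracting the value at a random point is akin to the random cut used for circular earth mover's distance [BLS]. Lemma 5 is the alignment principle of [A+], and storing aligned copies is the idea of [KT]. Lemma 6 is from [IM]. The Gaussian hash is from [DIIM], and [D+, Appendix B] has another short analysis of its exponent. Everything we use from these sources is proved below.

## 2. Proof of Theorem 1

**Lemma 3.** *Let $X,X'$ be independent and identically distributed in a closed interval $I$ of length $M>0$, and let $r=\min_\alpha\mathbb E|X-\alpha|$. Then*
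$$r\le\mathbb E|X-\mathbb EX|\le\mathbb E|X-X'|\le 2r-\frac{2r^2}{M}.$$

*Proof.* The first inequality holds by the definition of $r$. The second is Jensen's inequality, applied to the average over $X'$.

For the third, say that $y$ *separates* two numbers if exactly one of them exceeds $y$. The distance between two points of $I$ is the measure of the set of $y\in I$ that separate them. Choose $\alpha\in I$ attaining $r$, and let $u(y)$ be the probability that $y$ separates $X$ from $\alpha$. Then $\int_Iu=r$.

Now $y$ separates $X$ from $X'$ if and only if it separates exactly one of them from $\alpha$. By independence and Cauchy–Schwarz,
$$\mathbb E|X-X'|=\int_I2u(1-u)=2r-2\int_Iu^2\le2r-\frac{2r^2}{M}.\qquad\square$$

To obtain the inequalities of Theorem 1, take $X=f(x)-g(x)$ with $x$ uniform in $[0,1]$. Then $X$ lies in $[a-b,b-a]$, so $M=2(b-a)$, and $\mathbb E|X-\mathbb EX|=\|\hat f-\hat g\|_1$.

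For tightness, let $q=r/M\le1/2$. Let $f=b$ on $[0,q)$ and $f=a$ elsewhere, and let $g=a+b-f$. Then $X$ takes two values at distance $M$, with probabilities $q$ and $1-q$. The value of probability $1-q$ is an optimal $\alpha$, so $\delta_1(f,g)=qM=r$. Moreover,
$$\mathbb E|X-\mathbb EX|=2q(1-q)M=\Big(2-\frac r{b-a}\Big)r .$$
This proves Theorem 1. $\blacksquare$

## 3. Proof of Theorem 2

### From polygons to functions

**Lemma 4.** *If $x\le x'\le x+1$, then $|t_P(x')-t_P(x)|\le(\lfloor m/2\rfloor+1)\pi\le S$.*

*Proof.* Let $\Delta=t_P(x')-t_P(x)$, and let $j$ be the number of jumps in $(x,x']$. There are at most $m-j$ jumps in $(x',x+1]$. Hence $|\Delta|\le j\pi$ and $|2\pi-\Delta|\le(m-j)\pi$. Therefore $|\Delta|\le\pi\min(j,\,m+2-j)\le(\lfloor m/2\rfloor+1)\pi$. $\square$

Let $V(P)$ consist of the functions $x\mapsto t_P(x+v)$ on $[0,1)$, where $v\in[0,1)$ is a jump point of $t_P$. Let $W(P)$ consist of the functions $f-z$, where $f\in V(P)$ and $z$ is a value of $f$. Thus $|V(P)|\le m$ and $|W(P)|\le m^2$.

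By Lemma 4, each member of $V(P)$ takes values in an interval of length $S$, and each member of $W(P)$ takes values in $[-S,S]$.

**Lemma 5.** *For $p=1,2$,*
$$D_p(P,Q)=\min_{f\in V(P),\,g\in V(Q)}\delta_p(f,g),\qquad 
D_1(P,Q)=\min_{f\in W(P),\,g\in W(Q)}\|f-g\|_1 .$$

*Proof.* Fix $\alpha$. The function $|t_P(x+u)-t_Q(x)-\alpha|^p$ has period 1 in $x$, so we view it on a circle. As $u$ varies, the jumps of $t_P(x+u)$ move at unit speed and those of $t_Q$ stay fixed. Until two jumps meet, the function keeps its values on the arcs between jumps, and the arc lengths are affine in $u$.

Its integral is therefore continuous in $u$ and affine between consecutive meetings. So we may restrict $u$ to meetings. An integer change in $u$ is absorbed by $\alpha$, so we may take $u=v-w$, where $v,w\in[0,1)$ are jump points of $t_P,t_Q$. Substituting $x+w$ for $x$ gives the first formula.

The function $\alpha\mapsto\|f-g-\alpha\|_1$ is piecewise linear, tends to infinity with $|\alpha|$, and has corners only at values of $f-g$. It is therefore minimized at some $\alpha=f(x_0)-g(x_0)$. This gives the second formula. $\square$

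For $f\in V(P)$ and $g\in V(Q)$, the values of $f-g$ lie in an interval of length $2S$. Taking $\alpha$ to be its midpoint shows that $\delta_p(f,g)\le S$. This settles the case $cr\ge S$. From now on, assume $cr<S$.

We replace each polygon by at most $k$ *keys*:

- in (a), the set $V(P)$ with distance $\delta_1$;
- in (b), the set $W(P)$ with the $L_1$ distance;
- in (c), the set $V(P)$ with distance $\delta_2$.

A key is stored as a pointer to its polygon and at most two indices. Given a query polygon, we search with each of its keys and return the polygon of any key found. By Lemma 5, it suffices to solve the $(r,cr)$ problem for at most $N=nk$ keys.

### From a hash to a data structure

**Lemma 6.** *Let $0<p_2<p_1<1$, $p_1\ge1/2$ and $\rho=\log p_1/\log p_2$. Suppose that under a random hash, keys at distance at most $r$ collide with probability at least $p_1$, and keys at distance more than $cr$ collide with probability at most $p_2$. Then $O(N^\rho)$ hash tables, with labels of length $K=\lceil\log_{1/p_2}N\rceil$, solve the $(r,cr)$ problem for $N$ keys. A search uses $O(KN^\rho)$ hash evaluations and $O(N^\rho)$ distance computations.*

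*Proof.* Build $L=\lceil3p_1^{-K}\rceil=O(N^\rho)$ independent tables, each labelling every key by $K$ independent hashes. Inspect up to $10L$ entries from the query's buckets, and return any that is within distance $cr$.

A fixed key within distance $r$ misses all these buckets with probability at most $(1-p_1^K)^L\le e^{-3}$. The expected number of entries in them at distance more than $cr$ is at most $LNp_2^K\le L$. By Markov's inequality, the search fails with probability at most $e^{-3}+1/10<1/3$. $\square$

### The hash

In all three cases we use
$$H(f)=\lfloor\ell(f)+Y\rfloor,$$
where $\ell$ is a random linear functional and $Y$ is independent and uniform in $[0,1]$. Averaging over $Y$ gives
$$\Pr[H(f)\ne H(g)]=\mathbb E\min\big(1,|\ell(f-g)|\big).\tag{1}$$
It remains to choose $\ell$.

**(a)** Take $\ell(f)=(f(x)-f(x'))/(2S)$, with $x,x'$ independent and uniform in $[0,1)$. Then $|\ell(f-g)|\le1$. Put $\sigma=\delta_1(f,g)/(2S)$. Lemma 3 with $M=2S$ and (1) give
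$$\sigma\le\Pr[H(f)\ne H(g)]\le2\sigma(1-\sigma).$$
The right side increases on $[0,1/2]$. So Lemma 6 applies with $p_1=1-2\tau(1-\tau)$ and $p_2=1-c\tau$. The condition $p_2<p_1$ is exactly $c>2-2\tau$.

**(b)** Take $\ell(f)=f(x)/(2S)$, with $x$ uniform in $[0,1)$. Again $|\ell(f-g)|\le1$, so (1) equals $\|f-g\|_1/(2S)$. Lemma 6 applies with $p_1=1-\tau$ and $p_2=1-c\tau$.

**(c)** Here $\ell$ is a Gaussian combination of equally spaced samples. Put
$$\gamma=\frac1\rho\in(1,c),\qquad \eta=\frac{c^2-\gamma^2}{1+\gamma^2}\,r^2,\qquad R=\sqrt{r^2+\eta},\qquad d=\Big\lceil\frac{8mS^2}{\eta}\Big\rceil .$$
The choice of $\eta$ makes $c^2r^2-\eta=\gamma^2R^2$. As in [KT], let $Tf=d^{-1/2}\big(\hat f(i/d)\big)_{0\le i<d}\in\mathbb R^d$.

The mean minimizes squared error, so $\delta_2(f,g)^2=\int_0^1(\hat f-\hat g)^2$. The squared Euclidean distance $|Tf-Tg|^2$ is the left Riemann sum of this integral. The integrand lies in $[0,4S^2]$ and is constant on all but at most $2m$ of the $d$ cells. So the sum and the integral differ by at most $8mS^2/d\le\eta$. Hence
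$$\delta_2(f,g)\le r\ \Rightarrow\ |Tf-Tg|\le R,\qquad 
\delta_2(f,g)>cr\ \Rightarrow\ |Tf-Tg|>\gamma R.\tag{2}$$

Take $\ell(f)=\langle G,Tf\rangle/(4\gamma R)$, where $G$ is a standard Gaussian vector. By (1), the collision probability is $\psi\big(|Tf-Tg|/(4\gamma R)\big)$, where $\psi(0)=1$ and
$$\psi(s)=\kappa\int_0^{1/s}(1-sz)e^{-z^2/2}\,dz,\qquad\kappa=\sqrt{2/\pi}.$$
Differentiating gives
$$\psi'(s)=-\kappa\big(1-e^{-1/(2s^2)}\big),\qquad \psi''(s)=\kappa s^{-3}e^{-1/(2s^2)}.$$
On $(0,1/4]$ we have $\psi\psi''\le64e^{-8}<1/2<(\psi')^2$, so $\log\psi$ is concave there. Since $\log\psi(0)=0$, it follows that $\psi(1/(4\gamma))\ge\psi(1/4)^{1/\gamma}$.

As $\psi$ is decreasing, (2) shows that Lemma 6 applies with $p_2=\psi(1/4)\in(3/4,1)$ and $p_1=p_2^{\rho}$.

Finally, we store the prefix sums of each Gaussian vector, so that hashing a step function with $m$ steps takes $O(m)$ arithmetic operations. There are $O(N^\rho\log N)=O(N)$ such vectors, which accounts for the term $O(dN)$. This proves Theorem 2. $\blacksquare$

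## 4. Remarks

**General step functions.** The bound on the size of the jumps was used only in Lemma 4. An $m$-step function with values in $[a,b]$, extended by $f(x+1)=f(x)+2\pi$, varies by at most $b-a+2\pi$ on each unit interval. So Theorem 2 holds for such functions with $S=b-a+2\pi$, which recovers the corresponding $D_1$ and $D_2$ results of [KT].

**Stronger Euclidean hashing.** The structure of [AR] solves the Euclidean $(R,\gamma R)$ problem with space $N^{1+\rho+o(1)}+O(dN)$ and query time $dN^{\rho+o(1)}$, where $\rho=1/(2\gamma^2-1)$. If one is willing to cite it, (2) transfers this exponent to $D_2$ for every $\gamma\in(1,c)$. The choice $\gamma=\sqrt c$ gives the exponent $1/(2c-1)$ that [KT] obtain for $L_2$.

**Extremal polygons.** [KT] also construct polygons showing that their range and span bounds for turning functions are tight. Neither theorem above needs those examples, and we do not reprove them.
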